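\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\Dense}{\textsf{dense}}
\newcommand{\Ot}{2^{O(\tau)}}

\begin{document}

\title{Optimal Approximate Nearest Neighbor Search for\\
Queries from an Unknown Low Dimensional Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $(1+\eps)$-approximate nearest neighbor search on $n$ points of an
arbitrary metric space, when only the queries have bounded doubling dimension
$\tau$. Nothing needs to be known about where the queries lie: using distance
evaluations alone, $m$ queries can be answered online in total expected time
$O(n\eps^{-\tau}\log(1/\eps)+n\log n+m\log(n/\eps))$. We determine the optimal
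total time for all $n$ and $m$ and all small $\eps$. If the query subspace is
accessible in advance, the same construction gives a static data-structure that
is smaller, and faster to build, than the known ones.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in a metric space $(\X,d)$. A point $p\in P$ is
a \emph{$(1+\eps)$-approximate nearest neighbor} (\ANN) of a query $q\in\X$ if
$d(q,p)\le(1+\eps)\,d(q,P)$. The cost of finding one depends on the dimension of
the input. This paper is about the case where only the queries are low
dimensional.

\paragraph{Approximate nearest neighbor.}
In Euclidean space of fixed dimension, linear space suffices for a query time
that is logarithmic in $n$ and polynomial in $1/\eps$ \cite{AMNSW98}.
Approximate Voronoi diagrams \cite{Har01} move the polynomial dependence on
$1/\eps$ into the space, and one can interpolate between the two
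\cite{AMM09}.

\paragraph{Metric spaces.}
A metric space has \emph{doubling dimension} at most $\tau$ if each of its balls
can be covered by $2^\tau$ balls of half the radius. In such spaces, near linear
space and query time $\Ot\log n+\eps^{-O(\tau)}$ are possible
\cite{HM06,CG06}. Both terms are necessary if the query is compared only with
data points \cite{KL04,HM06}. Arya, Mount, Vigneron and Xia \cite{AMVX26} store
additional points of the space, supplied by an oracle, and obtain a space-time
tradeoff in which the exponent of $1/\eps$ is exactly $\tau$. In all these
results the data has low dimension.

\paragraph{\ANN{} in high and low dimensions.}
Indyk and Naor \cite{IN07} treated low dimensional data with arbitrary Euclidean
queries. Har-Peled and Kumar \cite{HK13} introduced the opposite setting, where
$P$ is arbitrary and the queries lie in a subspace $\M$ of doubling dimension
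$\tau$. Their main theorem gives query time $\Ot\log(n/\eps)$, with space
$n\eps^{-O(\tau)}$ and preprocessing time $n\eps^{-O(\tau)}\log n$. It needs two
oracles, one that projects points onto $\M$ and one that generates nets of $\M$.
Driemel et al.\ \cite{DHPSY26} use this structure for clustering. There $\M$ is
given explicitly, and they replace the projection oracle at the price of a
factor logarithmic in the spread.

\paragraph{The problem.}
What can be done without the oracles? Har-Peled and Kumar showed that an
algorithm that caches regions around past queries creates only
$n\eps^{-O(\tau)}$ regions. They did not bound the time to locate a query among
these regions, and they left this as an open question; it is still listed as
unresolved in \cite{AMVX26}. Moreover, each new region requires a search in $P$,
and doing these searches by brute force takes quadratic time overall.

\paragraph{Our results.}
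Throughout, let
\[
   K=\eps^{-\tau}\log(1/\eps).
\]
For any $t\ge\log(n/\eps)$ we give a data-structure with the bounds in the last
row below (Theorem~\ref{thm:main}). Factors $\Ot$ are omitted, and
$2\le\gamma\le1/\eps$.

\begin{center}\small
\begin{tabular}{l|l|l|l|l}
 & data & space & query time & construction time\\ \hline
\cite{HK13} & arbitrary & $n\eps^{-O(\tau)}$ & $\log(n/\eps)$
   & $n\eps^{-O(\tau)}\log n$\\
\cite{AMVX26} & inside $\M$ & $n\gamma^\tau\log(1/\eps)$
   & $\log(n\gamma)+(\eps\gamma)^{-\tau}$ & $nK\log(n/\eps)$\\
here & arbitrary & $n(1+K/t)$ & $t$ & $n(K+\log n)$
\end{tabular}
\end{center}

Unlike the first two rows, the last one needs no oracle. The construction is
then carried out as the queries arrive, and the last column bounds its total
cost over an arbitrarily long sequence. The algorithm is not told $\M$ or
$\tau$, its answers are always correct, and no bound depends on the spread. This
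gives the efficient online data-structure asked for in \cite{HK13}, although it
does not search the particular regions defined there.

With the oracles, the whole construction can be done in advance, and the query
time is worst case. For $t=\log(n/\eps)$ the space is at most
$\Ot n\eps^{-\tau}$, and it is linear in $n$ whenever $K=O(\log n)$. Setting
$t=\log(n/\eps)+(\eps\gamma)^{-\tau}$ gives the space and query bounds of
\cite{AMVX26} for arbitrary data, with a faster construction. (Their structure
is also an explicit approximate Voronoi diagram, which we do not provide.)

We also prove matching lower bounds. For integer $\tau$ and $\eps\le1/16$, the
optimal expected time for answering $m$ queries online is
\begin{equation}\label{eq:F}
   F=\min\bigl\{\,nm,\ \ nK+(n+m)\log\min(n,m)+m\log(1/\eps)\,\bigr\},
\end{equation}
up to a factor $\Ot$ (Theorems~\ref{thm:all} and~\ref{thm:lower}). Even with the
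oracles, a query time $t\le n/12$ requires $nK/\Ot$ preprocessing time and
$nK/(\Ot t)$ bits of space.

Our construction cuts dense balls out of the data for as long as there are any.
What remains is so scattered that low dimensional queries can come close to only
a small fraction of it. We therefore leave it unstructured until they do, and
the work done in this way forms a geometric series. The resulting tree splits
the problem into subproblems of small spread and total size $O(n)$, which we
solve with nets formed by the queries themselves.

Several ingredients are known. The alternative between a dense ball and a cover
goes back to ring-cover trees \cite{IM98}, and ring separators were used for
doubling spaces in \cite{KL05,HM06}. Duplicating the points of a thin ring
appears in \cite{Ind01,AMV12}, and splitting by the distance to a center in
\cite{Yia93}. Reducing to bounded spread with linear total size follows
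\cite{Har01}. Our net hierarchies are variants of navigating nets and cover
trees \cite{KL04,BKL06}. Clarkson \cite{Cla99} used sample queries to build a
search structure, and building one on demand is the deferred data structuring of
Karp, Motwani and Raghavan \cite{KMR88}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and gives two subroutines.
Section~\ref{sec:rough} describes the tree, which yields a rough approximation.
Section~\ref{sec:window} solves the problem in a bounded range of scales, and
Section~\ref{sec:all} combines the two. The lower bounds are in
Section~\ref{sec:lower}, and open questions in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem and Model}

\paragraph{The Problem.}
The input is a set $P\subseteq\X$ of $n\ge2$ points and a parameter
$0<\eps\le1/2$. All queries belong to a set $\M\subseteq\X$ whose induced metric
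has doubling dimension at most $\tau$, where $\tau\ge1$. Logarithms are in base
$2$, and $\ball(x,r)$ is the closed ball in $\X$.

\paragraph{Model.}
We use a real RAM with floor, logarithm and exponentiation. A point occupies one
word and is accessed only through distance evaluations, which take constant
time.

In the \emph{online model}, the available points are those of $P$ and the
queries seen so far. Each query must be answered before the next one arrives,
and it may depend on earlier answers.

In the \emph{oracle model} of \cite{HK13}, the preprocessing can also obtain the
closest point $\alpha(p)\in\M$ to any $p\in P$. For $x\in\M$ and $r>0$ it can
obtain, in time $\Ot$, points of $\M$ whose balls of radius $r/2$ cover
$\ball(x,r)\cap\M$. For $p\in P$ we have
$\ball(p,r)\cap\M\subseteq\ball(\alpha(p),2r)$. Hence, for any $x\in\M\cup P$,
the set $\ball(x,r)\cap\M$ can be covered in time $\Ot$ by balls centered in
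$\M$ whose radius is any fixed fraction of $r$. Queries do not use the oracles.

\begin{lemma}\label{lem:pack}
Let $R\ge r$. A subset of $\M\cap\ball(x,R)$ with pairwise distances larger than
$r$ has at most $(8R/r)^\tau$ points.
\end{lemma}
\begin{proof}
The subset lies in a ball of $\M$ of radius $2R$. Halving the radius
$\lceil\log(4R/r)\rceil$ times covers it by at most $(8R/r)^\tau$ balls, each
containing at most one of its points.
\end{proof}

\subsection{Thin rings and dense balls}

\begin{lemma}\label{lem:ring}
Given a list of numbers, $a>0$ and a power of two $\sigma$, one can find in
linear time a number $\rho$ with the following property. For $w=a/(2\sigma)$,
the interval $(\rho-w,\rho+w)$ lies in $[a,2a)$ and contains at most a
$1/\sigma$ fraction of the numbers in $[a,2a)$.
\end{lemma}
\begin{proof}
Starting from $[a,2a)$, repeatedly pass to the half that contains fewer numbers.
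Stop after $\log\sigma$ rounds or when no number is left, and return the
midpoint.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\Lambda\ge16$ be an integer, and fix a constant $c_0$. There is an
$s=O(\Lambda\log n)$ and a procedure $\Dense(Z)$ that, for nonempty
$Z\subseteq P$, takes time $O(\min(|Z|,s)^2)$ and returns $y\in Z$ and
$\mu\ge0$. With probability at least $1-n^{-c_0}$,
\begin{enumerate}
\item[\rm(D1)] $\ball(y,\mu)$ contains at least $|Z|/(2\Lambda)$ points of $Z$,
and
\item[\rm(D2)] every subset of $Z$ of diameter less than $\mu$ has at most
$2|Z|/\Lambda$ points.
\end{enumerate}
If $|Z|\le\Lambda$ then $\mu=0$.
\end{lemma}
\begin{proof}
Let $s=k\Lambda$, where $k=\Theta(\log n)$ is a sufficiently large integer. If
$|Z|\le s$, let $\mu(y)$ be the $\lceil|Z|/\Lambda\rceil$th smallest distance
from $y$ to the points of $Z$, including $y$. Return the $y\in Z$ minimizing
$\mu(y)$, and this minimum. All claims then hold with certainty.

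Otherwise draw two independent uniform samples $Y,Y'$ of $s$ points of $Z$. Let
$\mu(y)$ be the $k$th smallest distance from $y$ to $Y'$, and return the
minimizer over $y\in Y$ and its value. By Chernoff's inequality, except with
probability $se^{-\Omega(k)}$, the following holds for all $y\in Y$: the closed
ball of radius $\mu(y)$ around $y$ has at least $|Z|/(2\Lambda)$ points of $Z$,
and the open one has at most $2|Z|/\Lambda$. This gives (D1). Let $Z'$ have
minimum diameter among the subsets with more than $2|Z|/\Lambda$ points. Except
with probability $e^{-2k}$, some $y\in Y$ lies in $Z'$. Then
$\mu\le\mu(y)\le\mathrm{diam}(Z')$, which gives (D2).
\end{proof}

\section{A Rough \ANN{} Algorithm}\label{sec:rough}

\subsection{The construction}

The construction has a parameter $\Lambda$, initially $16$. Let
$\theta=1-1/(2\Lambda)$, and let $\sigma=\Theta(\Lambda\log n)$ be a
sufficiently large power of two. We build a tree in which every node has a
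nonempty subset of $P$; children with empty sets are omitted. A node is either a
\emph{cluster} or a \emph{shell node}. The root is a cluster with set $P$.

\paragraph{Clusters.}
The \emph{center} $c$ of a cluster with set $S$ is the point returned by
$\Dense(S)$. For each integer $i$, let $\rho_i$ and $w_i=2^i/(2\sigma)$ be given
by Lemma~\ref{lem:ring}, applied to the distances from $c$ to $S$ with $a=2^i$.
The \emph{shell} of \emph{scale} $r=2^i$ is
\[
   \{p\in S:\ \rho_i-w_i<d(p,c)<\rho_{i+1}+w_{i+1}\},
\]
and its \emph{range} is $[\rho_i,\rho_{i+1})$. Its points satisfy
$r<d(p,c)<4r$. Each nonempty shell becomes a child of the cluster, which is a
shell node of scale $r$. We link the shells in order of scale. We also store
them in a search tree whose root is the median shell by size, and so on
recursively \cite{Meh75}. Finding a shell $Z$ from a number in its range takes
$O(1+\log(|S|/|Z|))$ time, and any search takes $O(\log n)$ time.

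\paragraph{Cut nodes.}
At a shell node with set $Z$ and scale $r$, compute $(y,\mu)=\Dense(Z)$. If
$\mu\le r/8$, the node is a \emph{cut node}. Apply Lemma~\ref{lem:ring} to the
distances from $y$ to $Z$ with $a=r/8$, obtaining $\rho$ and $w=r/(16\sigma)$.
The \emph{inner child} is a cluster with set $\{p\in Z:d(p,y)<\rho+w\}$, whose
diameter is less than $r/2$. The \emph{outer child} is a shell node of the same
scale with set $\{p\in Z:d(p,y)>\rho-w\}$. Thus each shell gives rise to a chain
of shell nodes.

\paragraph{Sparse leaves.}
If $\mu>r/8$, the node is a \emph{sparse leaf}, and the chain ends. The leaf
stores $Z$, which has more than $\Lambda$ points. It also has a list of
\emph{pivots}, initially empty. These are points of $\M\cap\ball(c,5r)$ with
pairwise distances larger than $r/64$, where $c$ is the center of the cluster
that owns the shell. When a pivot $x$ is added, we give the leaf a child cluster
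with set $Z\cap\ball(x,r/16)$, and build its subtree down to its own sparse
leaves. A subtree built in one such step, or in the initial step from the root,
is a \emph{piece}.

In the online model, the pivots are added by queries, as described below. In the
oracle model, we cover $\ball(c,4r)\cap\M$ by balls of radius $r/64$. We go over
their centers in $\ball(c,5r)$, and add each one that is farther than $r/64$
from the pivots so far. Then every point of $\ball(c,4r)\cap\M$ has a pivot
within distance $r/32$.

\paragraph{Restarts.}
We check the following conditions as the tree grows.
\begin{enumerate}
\item[(S1)] The outer child of a node with set $Z$ has at most $\theta|Z|$
points.
\item[(S2)] An inner child in a shell of a cluster with set $S$ has at most
$\theta|S|$ points.
\item[(S3)] The child of a pivot in a leaf with set $Z$ has at most
$2|Z|/\Lambda$ points.
\item[(S4)] A sparse leaf has at most $\Lambda/16$ pivots.
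\end{enumerate}
If one of them is about to fail, we discard everything and start a new
\emph{attempt}, repeating the current query if there is one. If the condition
was (S4), we first double $\Lambda$.

\paragraph{Answering a query.}
A query $q$ follows a single path from the root. At a cluster with center $c$,
it returns $c$ if $d(q,c)=0$, and otherwise moves to the shell whose range
contains $d(q,c)$. At a cut node it moves to the inner child if $d(q,y)<\rho$,
and to the outer child otherwise. At a sparse leaf it moves to the child of a
pivot within distance $r/32$. If there is no such pivot, which happens only in
the online model, then $q$ is first added as a pivot. The descent stops when the
required child does not exist.

\medskip
From now on, the time spent on creating parts of a data-structure is called
\emph{construction time}. It is counted separately from the query time, even
when a query triggers it.

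\subsection{Analysis}

\begin{lemma}\label{lem:tree}
We always have $\Lambda=\Ot$, and the expected number of attempts is $O(\tau)$.
In each attempt the tree has height at most $\sigma$, uses $O(n)$ space, and has
total construction time $\Ot n\log n$. The number of clusters plus the total
size of the sparse leaves is less than $5n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pack}, a leaf has at most $2560^\tau$ pivots. So $\Lambda$ is
doubled $O(\tau)$ times.

\emph{Height.} The sets along a path are nested. Among any four consecutive
nodes there are two adjacent shell nodes or two clusters. By (S1)--(S3), the
size drops by a factor $\theta$ over these four nodes. Thus it halves every
$O(\Lambda)$ nodes, and the height is at most $\sigma$.

\emph{Size.} Consider a piece whose root has $N$ points. A \emph{copy} is a
point together with a path from the root of the piece, through nodes containing
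the point, that ends at a cluster centered at this point or at a sparse leaf. By
Lemma~\ref{lem:ring}, at most a $1/\sigma$ fraction of the points of a node go
to two children, and none goes to more. Hence the piece has at most
$(1+1/\sigma)^\sigma N<3N$ copies. By (S3) and (S4), the children of a sparse
leaf with set $Z$ have at most $|Z|/8$ points in total. So the pieces directly
below our piece start with fewer than $3N/8$ points in total. Summing over the
generations, the whole tree has fewer than $3n/(1-3/8)<5n$ copies.

Each cluster, and each point of a sparse leaf, is the end of its own copy. There
are no more cut nodes than clusters, and a leaf has fewer pivots than points.
Only the sparse leaves keep their sets, so the space is $O(n)$.

\emph{Time.} A node with $W$ points takes $O(W+\min(W,s)^2)$ time, apart from
ordering the shells of a cluster. We charge $O(1+\min(W,s^2/W))$ to each copy
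through the node. As $W$ halves every $O(\Lambda)$ nodes, a copy pays
$O(\sigma+\Lambda s)$ in total.

To order the shells of a cluster with set $S$, group its points by
$\lfloor\log d(p,c)\rfloor$. Split off the median group using linear time
selection, and recurse on both sides \cite{MS76}. A point in a group of size $g$
takes part in at most $1+\log(|S|/g)$ rounds. Since a shell meets at most two
groups, concavity bounds the total by $O(\sum_Z|Z|(1+\log(|S|/|Z|)))$, where $Z$
ranges over the shells. This also pays for the search tree. Along a copy these
charges telescope to $O(\sigma)$. Finally, finding the pivots of a leaf and the
sets of their children takes $\Ot|Z|$ time. The same bounds hold for the part of
the tree built before a restart.

\emph{Attempts.} Suppose that all calls to $\Dense$ satisfy (D1) and (D2). An
outer child misses $\ball(y,r/8)\supseteq\ball(y,\mu)$, so (S1) holds. The child
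of a pivot has diameter at most $r/8<\mu$, so (S3) holds. For (S2), let
$(c,\mu)$ be the output of $\Dense(S)$, and let $r$ be the scale of the shell.
If $\mu<r$, the inner child misses $\ball(c,\mu)$. Otherwise its diameter is
less than $\mu$. Either way it has at most $\theta|S|$ points.

An attempt makes $O(n)$ calls, each with fresh random bits. So for a large
enough $c_0$, whatever the queries are, it violates (S1)--(S3) with probability
at most $1/2$.
\end{proof}

Consider a query $q$ that does not coincide with a center on its path. Let
$C_1,\dots,C_k$ be the clusters it visits, and let $\delta_j$ be its distance to
the center of $C_j$. Let $r_j$ be the scale of the (possibly empty) shell of
$C_j$ whose range contains $\delta_j$, so that $r_j\le\delta_j<4r_j$. We
identify a cluster with its set.

\begin{lemma}\label{lem:descent}
The descent takes $\Ot\log n$ time, and the following hold.
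\begin{enumerate}
\item[\rm(A)] $\delta_{j+1}<\delta_j/2$ for $j<k$.
\item[\rm(B)] If $p\in C_j$ and $d(q,p)\le\delta_j/(64\sigma)$, then $j<k$ and
$p\in C_{j+1}$.
\item[\rm(C)] $\delta_k/(64\sigma)<d(q,P)\le\delta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path has at most $\sigma$ nodes, and the times of the shell searches
telescope. By (S3) it contains $O(\log n)$ sparse leaves, each taking
$O(\Lambda)$ time.

(A) If $C_{j+1}$ is an inner child, then $q$ and all its points are at distance
less than $r_j/4$ from $y$. If it is the child of a pivot, then
$\delta_{j+1}\le3r_j/32$.

(B) We have $d(q,p)<r_j/(16\sigma)$. This is at most each of the widths $w_i$,
$w_{i+1}$ and $w$ met in this step, and at most $r_j/32$. By the triangle
inequality, $p$ belongs to the shell chosen by $q$, to the chosen child of each
cut node, and to the child of the chosen pivot. In particular, all these nodes
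exist.

(C) The upper bound holds since centers are in $P$. If the lower bound failed,
then by (A) and (B) the nearest neighbor of $q$ would belong to $C_1,\dots,C_k$.
Applying (B) with $j=k$ gives a contradiction.
\end{proof}

\section{Answering $(1+\eps)$-\ANN{} in a Window of Scales}\label{sec:window}

In this section we are given a list $A$ of $N$ data points, possibly with
repetitions, a point $c\in A$, and numbers $H$ and $\eta$, with
$A\subseteq\ball(c,8H)$ and $H/\eta\ge1/\eps$. Every query is promised to
satisfy
\begin{equation}\label{eq:promise}
   q\in\M,\qquad d(q,c)\le H,\qquad d(q,A)\ge\eta .
\end{equation}
Let $L=\lceil\log(H/\eta)\rceil+2$, and let $t\ge L$ be a parameter.

\subsection{Hierarchies of pivots}

A \emph{hierarchy} with root $z_0$ and radius $R$ is a tree of pivots. Let
$R_i=R/2^i$. Level $0$ consists of $z_0$. For $i\ge1$, level $i$ consists of
points of $\M$ with pairwise distances larger than $R_i/2$, each within distance
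$2R_{i-1}$ of its parent. A pivot is \emph{open} or \emph{closed}, and only open
pivots get children. A pivot of level $i$ is within distance $4(R_i-R_j)$ of its
descendants of level $j$. By Lemma~\ref{lem:pack}, it has $\Ot$ children.

For a point $x$, let $Y_i(x)$ be the set of pivots of level $i$ within distance
$12R_i$ of $x$. This set has size $\Ot$, and the parents of its members are in
$Y_{i-1}(x)$. So $Y_0(x),\dots,Y_i(x)$ can be computed in $\Ot$ time per level.

A query $q\in\ball(z_0,R)\cap\M$ \emph{walks} down the hierarchy from the root
until it reaches a closed pivot. From an open pivot $z$ of level $i-1$, it moves
to any pivot of level $i$ within distance $R_i$ of $q$. If there is none, $q$ is
first inserted as a child of $z$.

In the oracle model we fill the hierarchy in advance, level by level. For each
open pivot $z$ of level $i-1$, cover $\ball(z,R_{i-1})\cap\M$ by balls of radius
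$R_i/2$. Go over their centers in $\ball(z,2R_{i-1})$, and insert as a child of
$z$ each one that is farther than $R_i/2$ from the pivots of level $i$ so far.
This takes $\Ot i$ time for each $z$, and afterwards no walk inserts a pivot.

\subsection{The construction}

The \emph{main hierarchy} has root $c$ and radius $H$; from here on
$R_i=H/2^i$. A pivot $x$ of level $i$ is \emph{heavy} if $\ball(x,8R_i)$
contains more than $t$ entries of $A$, and \emph{light} otherwise. Let
$A_x=A\cap\ball(x,7R_i)$. There are three cases.
\begin{enumerate}
\item[(i)] A light pivot is closed, and it stores $A_x$.
\item[(ii)] A heavy pivot with $i<L$ and $d(x,A)\le2R_i$ is open.
\item[(iii)] Any other heavy pivot is closed, and it has a \emph{cache}. This is
a second hierarchy, with root $x$ and radius $R_i$, whose pivots are closed
exactly at level $\ell=\lceil\log(1/\eps)\rceil+3$. Each pivot of level $\ell$
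stores its nearest neighbor in $A_x$, if $A_x$ is nonempty.
\end{enumerate}

Heavy pivots do not store their sets. Instead, each entry of $A$ is \emph{owned}
by one pivot of the main hierarchy, initially the root, and each pivot keeps a
doubly linked list of its entries. When a pivot $x$ of level $i$ is created, it
takes over the entries in $\ball(x,8R_i)$ whose owners have level less than $i$.
Two invariants follow, for every pivot $x$ of level $i$: the entries owned by
$x$ lie in $\ball(x,8R_i)$, and all entries in this ball have owners of level at
least $i$.

\paragraph{Answering a query.}
The query $q$ walks to a closed pivot $x$ of the main hierarchy. If $x$ is
light, it returns the closest point of $A_x$. Otherwise it walks through the
cache of $x$, and returns the point stored at the end.

\subsection{Analysis}

\begin{lemma}\label{lem:wcorrect}
A query satisfying \eqref{eq:promise} gets a $(1+\eps/4)$-\ANN{} in $A$.
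\end{lemma}
\begin{proof}
Let $x$ have level $i$. We have $d(q,A)\le6R_i$. For $i=0$ this holds since
$c\in A$. For $i>0$, the previous pivot of the walk was open, so
$d(q,A)\le R_{i-1}+2R_{i-1}$. Thus $A_x$ contains the nearest neighbor $a^*$ of
$q$ in $A$, which settles the case where $x$ is light.

If $x$ is heavy, then $d(x,A)>2R_i$. Indeed, otherwise $i=L$ and
$d(q,A)\le3R_L<\eta$. Hence $d(q,A)>R_i$. The walk in the cache ends at a pivot
$u$ with $d(q,u)\le\eps R_i/8$, and the point $a$ stored there satisfies
\[
   d(q,a)\le d(q,u)+d(u,a^*)\le d(q,A)+2d(q,u)\le(1+\eps/4)\,d(q,A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gather}
Let $x$ be a pivot of level $i$ of the main hierarchy, possibly one that is
being created, and let $N_x=|A\cap\ball(x,40R_i)|$. The entries in
$\ball(x,8R_i)$ can be listed in $\Ot(L+N_x)$ time.
\end{lemma}
\begin{proof}
For the root, list all of $A$. For $i\ge1$, traverse the subtrees of the pivots
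in $Y_{i-1}(x)$, and test all the entries owned in them.

An entry $p\in\ball(x,8R_i)$ is within distance $6R_{i-1}$ of the parent of $x$,
so its owner has some level $j\ge i-1$. The ancestor of the owner at level $i-1$
is within distance $8R_j+4(R_{i-1}-R_j)\le8R_{i-1}$ of $p$. This ancestor is
therefore in $Y_{i-1}(x)$, and $p$ is found.

By the same calculation, $\ball(y,8R_j)\subseteq\ball(x,20R_{i-1})$ for every
traversed pivot $y$ of level $j$. So at most $N_x$ entries are tested. Moreover,
an entry lies in $\Ot$ such balls per level, so at most $\Ot LN_x/t\le\Ot N_x$
traversed pivots are heavy. Every traversed pivot outside $Y_{i-1}(x)$ is a
child of one of these.
\end{proof}

\begin{lemma}\label{lem:window}
In both models, queries satisfying \eqref{eq:promise} can be answered with a
$(1+\eps/4)$-\ANN{} in $A$ in query time $\Ot t$, using space
$\Ot N(1+\eps^{-\tau}L/t)$ and total construction time $\Ot N\eps^{-\tau}L$.
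\end{lemma}
\begin{proof}
The query time is $\Ot(L+\ell)+O(t)$, and $\ell=O(L)$.

By Lemma~\ref{lem:pack}, an entry is within distance $40R_i$ of $\Ot$ pivots of
level $i$. Hence $\sum_xN_x\le\Ot NL$, and there are at most $\Ot NL/t$ heavy
pivots. So the main hierarchy has $\Ot N$ pivots. Level $j$ of a cache has at
most $(64\cdot2^j)^\tau$ pivots, so a cache has size $\Ot\eps^{-\tau}$.

We apply Lemma~\ref{lem:gather} to $x$ when $x$ is created, and once more for
each pivot of level $\ell$ in its cache. This takes
$\Ot\eps^{-\tau}\sum_x(L+N_x)\le\Ot N\eps^{-\tau}L$ time. In the oracle model,
filling the hierarchies takes $\Ot L$ time per pivot, which is within the same
bound.

It remains to bound the lists of the light pivots. Suppose that an entry $p$ is
stored by light pivots $x$ and $y$, of levels $i$ and $j\ge i+5$. The parent $z$
of $y$ satisfies $d(z,p)\le5.5R_{j-1}$. Thus
\[
   \ball(z,8R_{j-1})\subseteq\ball(x,7R_i+13.5R_{j-1})\subseteq\ball(x,8R_i).
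\]
This is impossible, as $z$ is heavy and $x$ is light. So $p$ is stored on at
most five levels, and by $\Ot$ pivots on each.
\end{proof}

\section{Answering $(1+\eps)$-\ANN{} at All Scales}\label{sec:all}

\subsection{The construction}

Build the tree of Section~\ref{sec:rough}. Let $B$ be the smallest power of two
that is at least $128\sigma/\eps$. A \emph{window} is a pair $(C,H)$, where $H$
is an integer power of $B$, and $C$ is a cluster that is either the root or has
a parent of scale larger than $H/4$. Put $\eta=H/B^3$.

For any cluster $C$, define a list $A(C,H)$ recursively. It contains the center
of $C$. For each shell of $C$ with scale in $[\eta/4,2H]$, it also contains the
lists $A(C',H)$ of all inner children $C'$ in the chain of this shell, and the
points of the sparse leaf ending the chain, if there is one. The recursion does
not enter the children of pivots, so the list does not change as the tree grows.
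It lies in $\ball(c,8H)$, where $c$ is the center of $C$, and it can be computed
in $O(|A(C,H)|+\log n)$ time.

A window is \emph{trivial} if $C$ has no nonempty shell with scale in
$[\eta/4,2H]$. For each nontrivial window we keep the data-structure of
Lemma~\ref{lem:window} for $A(C,H)$, in a balanced search tree stored at $C$ and
keyed by $H$. In the online model it is created when first needed. In the oracle
model all of them are created in advance; each shell of $C$ accounts for $O(1)$
values of $H$.

\paragraph{Answering a query.}
Perform the descent, obtaining $C_1,\dots,C_k$ and $\delta_1,\dots,\delta_k$.
Let $H$ be the power of $B$ with $B\delta_k\le H<B^2\delta_k$, and let $j$ be
the first index with $\delta_j\le H$. Then $(C_j,H)$ is a window, because either
$j=1$ or $r_{j-1}>\delta_{j-1}/4>H/4$. If it is trivial, return the center of
$C_j$. Otherwise pass $q$ to its data-structure.

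\subsection{Analysis}

\begin{lemma}\label{lem:correct}
The query satisfies \eqref{eq:promise} for $A=A(C_j,H)$, and the answer is a
$(1+\eps)$-\ANN{} in $P$.
\end{lemma}
\begin{proof}
Let $p^*$ be the nearest neighbor of $q$ in $P$, and let $\Delta=d(q,p^*)$. By
Lemma~\ref{lem:descent}(C),
\[
   \Delta>\frac{\delta_k}{64\sigma}>\frac{H}{64\sigma B^2}\ge\frac{2\eta}{\eps}.
\]
As $A\subseteq P$ and $\delta_j\le H$, this gives \eqref{eq:promise}. For $i<j$
we have $\delta_i>H\ge B\delta_k\ge64\sigma\Delta$. Hence $p^*\in C_j$ by
Lemma~\ref{lem:descent}(B), and $p^*$ is within distance $\Delta+H\le2H$ of the
center of $C_j$.

We claim that any point $p$ of a cluster $C$ that is within distance $2H$ of its
center $c$ is within distance $\eta$ of $A(C,H)$. If $p\ne c$, then $p$ lies in
a shell of some scale $r\le2H$. If $r<\eta/4$, then $d(p,c)<\eta$. Otherwise $p$
is in the sparse leaf of this shell, and so in the list, or it is in an inner
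child. An inner child has diameter less than $r/2\le H$, and the claim follows
by induction.

Thus $d(q,A)\le\Delta+\eta\le(1+\eps/2)\Delta$. By Lemma~\ref{lem:wcorrect}, the
answer is at distance at most $(1+\eps/4)(1+\eps/2)\Delta\le(1+\eps)\Delta$.
\end{proof}

\begin{lemma}\label{lem:total}
The lists of the nontrivial windows have total length $O(n)$.
\end{lemma}
\begin{proof}
Each such list has at least two entries, so it suffices to count the entries
other than the first center. Such an entry is the center of an inner child, or a
point of a sparse leaf. By Lemma~\ref{lem:tree} there are fewer than $5n$ of
these objects. Fix one, and let $r$ be the scale of the chain it comes from.

The object is listed for $(C,H)$ only if $r/2\le H\le4B^3r$, which leaves $O(1)$
values of $H$. Fix $H$. The clusters $C$ that list the object lie on one path.
The recursion from the topmost one passes through all the others, so their
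parents have scales at most $2H$. By the definition of a window, these scales
are larger than $H/4$. They are also distinct, since the nonempty shells of a
child cluster have smaller scales than its parent. So there are $O(1)$ such
clusters.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in a metric space, and let the queries come from
a subspace of doubling dimension at most $\tau$. Let $0<\eps\le1/2$,
$K=\eps^{-\tau}\log(1/\eps)$ and $t\ge\log(n/\eps)$. There is a data-structure
of size $\Ot n(1+K/t)$ that always returns a $(1+\eps)$-\ANN, with the following
running times.
\begin{enumerate}
\item[\rm(A)] In the oracle model, it is built in expected time
$\Ot n(K+\log n)$, and it answers each query in worst case time $\Ot t$.
\item[\rm(B)] In the online model, without knowing the subspace or $\tau$, it
answers any sequence of $m$ queries in total expected time
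$\Ot\bigl(n(K+\log n)+mt\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:correct}. All windows have
$L=O(\log B)=O(\tau+\log(1/\eps)+\log\log n)$. We use Lemma~\ref{lem:window}
with the parameter $\max(t,L)=O(\tau t)$. A query performs one descent, two
searches taking $O(\log n)$ time, and at most one window query. This takes
$\Ot t$ time.

If $\eps^{-\tau}\le\sqrt{\log n}$, then $\eps^{-\tau}\log\log n=O(\log n)$.
Otherwise $\log\log n\le2\tau\log(1/\eps)$. In both cases
\[
   \eps^{-\tau}L=O\bigl(\tau(K+\log n)\bigr).
\]
By Lemmas~\ref{lem:tree}, \ref{lem:window} and~\ref{lem:total}, an attempt has
construction time $\Ot n(K+\log n)$. Its space is
$\Ot n(1+(K+\log n)/t)=\Ot n(1+K/t)$. The expected number of attempts is
$O(\tau)$, and in the oracle model they all take place during preprocessing.
\end{proof}

When there are few queries, it pays to build less. We use the familiar device of
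repeatedly squaring a guess for their number (compare \cite{KMR88}).

\begin{theorem}\label{thm:all}
Given $\tau$, but not $m$, one can answer $m$ queries in the online model in
total expected time $\Ot F$, where $F$ is defined in \eqref{eq:F}.
\end{theorem}
\begin{proof}
If $n\le\log(1/\eps)$, then $F=nm$, and we scan $P$ for every query. Otherwise
we scan $P$ for the first $\lceil K\rceil$ queries, which takes $O(F)$ time. For
larger $m$, the second expression in \eqref{eq:F} is $O(nm)$, so it suffices to
achieve that expression.

Let $g_1=2^{\lceil K\rceil}$ and $g_{j+1}=g_j^2$. If $g_j<n$, then stage $j$
lasts until $g_j$ queries have been asked in total. In this stage we split $P$
into $\lceil n/g_j\rceil$ groups of at most $g_j$ points. We apply
Theorem~\ref{thm:main}(B) to each group with $t=2\log g_j\ge\log(g_j/\eps)$, and
return the best answer. Since $K\le\log g_j$, the stage takes $\Ot n\log g_j$
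time. A stage is reached only if $\log g_j\le\max(\lceil K\rceil,2\log m)$. So
these costs form a geometric series with sum $\Ot n(K+\log\min(n,m))$.

Once $g_j\ge n$, we use one data-structure for $P$, with $t=\log(n/\eps)$, for
all remaining queries. In this case $\log n=O(K+\log\min(n,m))$, and the bound
follows from Theorem~\ref{thm:main}(B).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $\tau$ is an integer and $\eps\le1/16$. Let $\beta=2^{-h}$ be
the power of two in $[2\eps,4\eps)$, so $h\ge3$ and $h\ge\frac12\log(1/\eps)$.
We count distance evaluations of randomized algorithms whose answers are always
correct. As usual, we fix the random bits and average over a random input.

\subsection{The dependence on $K$}

Let $U$ consist of the sequences $(x_i)_{i\in\mathbb Z}$ over
$\{0,\dots,2^\tau-1\}$ that vanish for all large $i$. Let $d(x,y)=2^i$, where
$i$ is the largest index at which $x$ and $y$ differ. This is an ultrametric,
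and every subset of $U$ has doubling dimension at most $\tau$. Let $o$ be the
zero sequence. Let $Q$ consist of the sequences that, for some $0\le j<h$, have
$x_j\ne0$ and vanish outside $[j-h,j]$. Then
$|Q|\ge h2^{h\tau}\ge K/2^{2\tau+1}$.

A \emph{gadget} consists of $\M=Q\cup\{o\}$, a set of $k$ data points, and a map
$f$ from $Q$ to the data points. Write $R_q=d(q,o)$. Data points are at distance
$1$ from each other and $1/2$ from $o$, and
\[
   d(q,p)=\begin{cases}R_q&\text{if }p=f(q),\\
   (1+\beta)R_q&\text{otherwise.}\end{cases}
\]
The triangle inequality follows from three facts. First,
$1\le R_q\le d(q,p)\le R_q+1/2$. Second, $d(q,q')=\max(R_q,R_{q'})$ if
$R_q\ne R_{q'}$. Third, $\beta R_q\le d(q,q')\le R_q$ for distinct $q,q'$ with
$R_q=R_{q'}$.

The only $(1+\eps)$-\ANN{} of $q$ is $f(q)$. Both oracles are independent of
$f$, as $\alpha(p)=o$. Thus the only way to learn about $f$ is by \emph{tests}
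of the form ``is $f(q)=p$?'', one per evaluation.

\begin{lemma}\label{lem:lbK}
In either model, answering $m$ queries may require $\Omega(n\min(m,|Q|))$
evaluations, including preprocessing. In the oracle model, a data-structure
whose queries make at most $t$ evaluations, for an integer $1\le t\le n/12$, may
require $\Omega(n|Q|)$ evaluations in preprocessing and $\Omega(n|Q|/t)$ bits.
\end{lemma}
\begin{proof}
Take one gadget with $k=n$ and a uniformly random $f$. The values $f(q)$ are
independent, and determining one takes at least $(n-1)/2$ tests in expectation.
This proves the first claim. Asking all of $Q$, and subtracting the at most
$t|Q|$ evaluations made by the queries, proves the bound on preprocessing.

For the space we use an encoding argument in the style of Yao \cite{Yao90}. Let
$k=6(t+1)\le n$. Place $\lfloor n/k\rfloor$ gadgets in $U$, by translating their
sets $\M$ in the digits above $h+1$. Points of different gadgets are at the same
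distance as their origins. Add any leftover data points to one gadget, outside
the range of $f$. There are $N=\lfloor n/k\rfloor|Q|$ queries, and $k^N$ choices
of $f$.

Suppose the data-structure has $b$ bits. Run all the queries in a fixed order,
and after each one test its answer. Record the outcome of each test the first
time it is made, and pad the record with zeros to length $N(t+1)$. The record
has exactly $N$ ones, and together with the $b$ bits it determines $f$. Hence
\[
   k^N\le2^b\binom{N(t+1)}{N}\le2^b\bigl(e(t+1)\bigr)^N,
\]
and $b\ge N=\Omega(n|Q|/t)$.
\end{proof}

\subsection{The logarithmic terms}

Here points are binary strings, and two distinct points whose strings have a
longest common prefix of length $i$ are at distance $2^{-i}$. The infinite
strings form a space of doubling dimension $1$. Part (A) below is an amortized
form of the logarithmic lower bound of \cite{KL04}.

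Suppose that some strings are uniformly random and independent, and the others
are known. An evaluation compares two strings bit by bit, up to the first
difference. So the knowledge of the algorithm is a system of linear equations
over $\mathbb F_2$, and the unknown bits are uniform on its solutions. Each
comparison of two bits is either determined by the system, or it adds an
independent equation and ends the evaluation with probability $1/2$. Hence an
evaluation raises the rank by at most $2$ in expectation. In particular,
\emph{determining $b$ unknown bits takes at least $b/2$ evaluations in
expectation}.

\begin{lemma}\label{lem:lblog}
In the online model, even for $\tau=1$, answering $m$ queries may require each
of the following numbers of evaluations:
{\rm(A)} $\Omega(m\log n)$;
{\rm(B)} $\Omega(n\log m)$, if $m\le n/2$;
{\rm(C)} $\Omega(m\min(n,\log(1/\eps)))$.
Bounds {\rm(A)} and {\rm(C)} also hold for the evaluations made by queries in
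the oracle model.
\end{lemma}
\begin{proof}
(A) Let $k=\lfloor\log n\rfloor$. The data points are the strings $w00\cdots$
for $w\in\{0,1\}^k$; any leftover points are at distance $1$ from everything.
The queries are random infinite strings. The only valid answer shares its first
$k$ bits with the query, so the algorithm must determine $mk$ unknown bits.

(B) Let $k=\lfloor\log m\rfloor$. Give each data point a random string of length
$k$, and ask one query $q_w$ for each $w\in\{0,1\}^k$. Distinct points with
equal strings are at distance $2^{-k}$. Suppose that a data point $p$ has string
$w$ and is not the answer for $q_w$. Then the algorithm must evaluate
$d(q_w,p)$. Otherwise we could halve this one distance, which leaves an
ultrametric and the same run, but makes the answer wrong. This evaluation
determines the string of $p$. So the algorithm determines at least
$(n-2^k)k\ge nk/2$ unknown bits.

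(C) Let $\nu=2^u$ be the largest power of two not exceeding $\min(n,h)$, so
$1\le u\le h/2$. The queries are random infinite strings. Bits $h-u+1,\dots,h$
of $q$ select one of $\nu$ fixed data points, denoted $f(q)$. Let $d(q,p)=1$ if
$p=f(q)$, and $d(q,p)=1+\beta$ otherwise. Data points are at distance $1$ from
each other. This is a metric, since $f(q)\ne f(q')$ implies $d(q,q')\ge\beta$.
The only valid answer is $f(q)$.

Reveal all earlier queries for free, and consider the first
$T=\lfloor\nu/16\rfloor$ evaluations made for $q$. By Markov's inequality, they
determine the first $h-u$ bits of $q$ with probability at most
$2T/(h-u)\le1/4$. Until this happens, the algorithm learns about $f(q)$ only
from distances to data points, and one of these hits $f(q)$ with probability at
most $T/\nu$. Since $T<\nu-1$, with probability at least $1/2$ the answer is
still undetermined. So each query costs $\Omega(\nu)$ evaluations in
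expectation.

In (A) and (C), the data and the subspace are fixed, and the argument allows
comparing a query with any known string. So oracles used in preprocessing do not
help.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:lower}
Let $\tau\ge1$ be an integer, $n\ge2$ and $\eps\le1/16$. The following hold for
algorithms that always return a $(1+\eps)$-\ANN.
\begin{enumerate}
\item[\rm(A)] In the online model, for every $m$, some input with $m$ queries
requires $F/\Ot$ distance evaluations in expectation.
\item[\rm(B)] In the oracle model, suppose that every query makes at most $t$
evaluations. Then $t=\Omega(\log n+\min(n,\log(1/\eps)))$. If $t\le n/12$, then
in the worst case the expected preprocessing time is at least $nK/\Ot$, and the
space is at least $nK/(\Ot t)$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (B) restates Lemmas~\ref{lem:lbK} and~\ref{lem:lblog}. For (A), these
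lemmas give the lower bounds
\[
   n\min(m,K)/\Ot,\qquad \Omega\bigl((n+m)\log\min(n,m)\bigr),\qquad
   \Omega\bigl(m\min(n,\log(1/\eps))\bigr).
\]
If $m\le K$ or $n\le\log(1/\eps)$, one of them is at least $nm/\Ot$. Otherwise
they are the three terms of the second expression in \eqref{eq:F}, up to a
factor $\Ot$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For every fixed integer doubling dimension, Theorems~\ref{thm:all}
and~\ref{thm:lower} determine, up to a constant factor, the cost of answering
low dimensional queries online on arbitrary data. Access to the query subspace
is needed only to turn the amortized query time into a worst case one.

Some gaps remain. The bounds differ by a factor $\Ot$. The term $nK/t$ counts
words in the upper bound on space, but bits in the lower bound. Finally, the
procedure $\Dense$ is the only randomized step, and we do not know whether a
deterministic algorithm can achieve the same running time.

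\begin{thebibliography}{AMVX26}\small

\bibitem[AMM09]{AMM09} S.~Arya, T.~Malamatos and D.~M.~Mount. Space-time
tradeoffs for approximate nearest neighbor searching. \emph{J. ACM}, 57(1),
2009.

\bibitem[AMN$^+$98]{AMNSW98} S.~Arya, D.~M.~Mount, N.~S.~Netanyahu,
R.~Silverman and A.~Y.~Wu. An optimal algorithm for approximate nearest neighbor
searching in fixed dimensions. \emph{J. ACM}, 45(6), 1998.

\bibitem[AMV12]{AMV12} A.~Abdullah, J.~Moeller and S.~Venkatasubramanian.
Approximate Bregman near neighbors in sublinear time: Beyond the triangle
inequality. In \emph{SoCG}, 2012. arXiv:1108.0835.

\bibitem[AMVX26]{AMVX26} S.~Arya, D.~M.~Mount, A.~Vigneron and J.~Xia.
Space-time tradeoffs for proximity searching in doubling spaces.
arXiv:2611.36466, 2026. Preliminary version in \emph{ESA}, 2008.

\bibitem[BKL06]{BKL06} A.~Beygelzimer, S.~Kakade and J.~Langford. Cover trees
for nearest neighbor. In \emph{ICML}, 2006.

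\bibitem[CG06]{CG06} R.~Cole and L.-A.~Gottlieb. Searching dynamic point sets in
spaces with bounded doubling dimension. In \emph{STOC}, 2006.

\bibitem[Cla99]{Cla99} K.~L.~Clarkson. Nearest neighbor queries in metric
spaces. \emph{Discrete Comput. Geom.}, 22(1), 1999.

\bibitem[DHP$^+$26]{DHPSY26} A.~Driemel, J.~H\"ockendorff, I.~Psarros,
C.~Sohler and D.~Yue. Near linear time approximation schemes for clustering of
partially doubling metrics. arXiv:2603.24336, 2026.

\bibitem[Har01]{Har01} S.~Har-Peled. A replacement for Voronoi diagrams of near
linear size. In \emph{FOCS}, 2001.

\bibitem[HK13]{HK13} S.~Har-Peled and N.~Kumar. Approximate nearest neighbor
search for low-dimensional queries. \emph{SIAM J. Comput.}, 42(1), 2013.
arXiv:1007.3296.

\bibitem[HM06]{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in
low-dimensional metrics and their applications. \emph{SIAM J. Comput.}, 35(5),
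2006.

\bibitem[IM98]{IM98} P.~Indyk and R.~Motwani. Approximate nearest neighbors:
Towards removing the curse of dimensionality. In \emph{STOC}, 1998.

\bibitem[IN07]{IN07} P.~Indyk and A.~Naor. Nearest-neighbor-preserving
embeddings. \emph{ACM Trans. Algorithms}, 3(3), 2007.

\bibitem[Ind01]{Ind01} P.~Indyk. On approximate nearest neighbors under
$\ell_\infty$ norm. \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[KL04]{KL04} R.~Krauthgamer and J.~R.~Lee. Navigating nets: Simple
algorithms for proximity search. In \emph{SODA}, 2004.

\bibitem[KL05]{KL05} R.~Krauthgamer and J.~R.~Lee. The black-box complexity of
nearest-neighbor search. \emph{Theoret. Comput. Sci.}, 348, 2005.

\bibitem[KMR88]{KMR88} R.~M.~Karp, R.~Motwani and P.~Raghavan. Deferred data
structuring. \emph{SIAM J. Comput.}, 17(5), 1988.

\bibitem[Meh75]{Meh75} K.~Mehlhorn. Nearly optimal binary search trees.
\emph{Acta Informatica}, 5, 1975.

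\bibitem[MS76]{MS76} I.~Munro and P.~M.~Spira. Sorting and searching in
multisets. \emph{SIAM J. Comput.}, 5(1), 1976.

\bibitem[Yao90]{Yao90} A.~C.-C.~Yao. Coherent functions and program checkers. In
\emph{STOC}, 1990.

\bibitem[Yia93]{Yia93} P.~N.~Yianilos. Data structures and algorithms for
nearest neighbor search in general metric spaces. In \emph{SODA}, 1993.

\end{thebibliography}

\end{document}
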